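\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}

\title{Center-of-Mass Selection Rules for Transport Spectroscopy of Large Quantum Dots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Calculations for up to three electrons have suggested that center-of-mass
modes dominate the transport excitation spectra of parabolic quantum dots at
any electron number $N$. We prove that this dominance is lost in large dots.
For the full Coulomb Hamiltonian at fixed interaction strength $\lambda$ and
magnetic field, these modes carry at most a fraction of order $N^{-1/3}$ of
the weight in a bias window, apart from a remainder that vanishes as
$N\to\infty$. Up to a logarithm, the same holds for the current through a
thermally populated dot. The exponent is optimal: we derive the limiting
distribution of the center-of-mass quanta left behind by a departing electron.
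It depends only on $\lambda^{2/3}N^{-1/3}$ and the field, and shows that these
modes take over the removal spectrum precisely when $\lambda^2\gg N$.
\end{abstract}
\maketitle

Single-electron tunneling at finite bias turns a semiconductor quantum dot
into a spectrometer for its own many-particle states. Which states appear in
the conductance depends on the overlap between the dot states before and after
a tunneling event \cite{Kinaret,Palacios}. Measured spectra \cite{Weis} contain
far fewer lines than energy conservation would admit.

Pfannkuche and Ulloa \cite{PU} traced this sparseness to correlations. In a
parabolic dot with up to three electrons they found most internal excitations
to be nearly dark, while the bright lines are followed by strong replicas in
which the center of mass (CM) oscillates. They expected the replicas to
dominate for larger electron numbers too, and suggested that injection at the
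edge of a large dot would reinforce the effect. Later work has combined such
overlaps with rate equations and followed them into the Wigner-molecule regime
\cite{Jauregui,Rontani,Cavaliere}. These studies are numerical and concern a
few electrons. For large dots the leading ground-state energy and density are
known rigorously \cite{LSY}, but we know of no corresponding result for the
replicas.

Here we settle the question for large $N$, without approximating the dot
eigenstates. Exact ladder relations first explain why the replicas are strong
for three electrons. We then determine how they fade as the dot grows. The
main step is a bound on the occupation of high orbitals, which controls every
energy window without any knowledge of the individual levels.

We use units $\hbar=m^*=\Omega_0=1$, where $\Omega_0$ is the confinement
frequency. The Hamiltonian of the two-dimensional dot is
\begin{equation}
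 H=\sum_i h_i+\sum_{i<j}v({\bf r}_i-{\bf r}_j),\qquad
 h=t+\tfrac12r^2,\qquad v({\bf r})=\lambda/r ,
\end{equation}
with $t=\frac12\dot{\bf r}^2$ and
$\dot{\bf r}={\bf p}+\frac12\omega_c\hat{\bf z}\times{\bf r}$. The coupling
$\lambda>0$ is the ratio of the oscillator length to the effective Bohr radius.
The electrons have spin $1/2$, and the Zeeman energy is omitted as in
Ref.~\cite{PU}. One has
$h=\sum_\pm\Omega_\pm(a_\pm^\dagger a_\pm+\frac12)\ge1$ with
$\Omega_\pm=(\sqrt{4+\omega_c^2}\pm\omega_c)/2$.

The sums $A_\pm=\sum_i a_{\pm,i}$ commute with the interaction
\cite{Kohn} and obey $[A_\pm,A_\pm^\dagger]=\hat N$. The eigenstates can
therefore be labeled $\nu=(N,\alpha,k)$. They arise from a \emph{parent}
$\alpha$, annihilated by both $A_\pm$, through the addition of $k=(k_+,k_-)$ CM
quanta. A transition between $\nu$ and $\nu'=(N-1,\alpha',k')$, $N\ge2$, has the
energy $\Delta E=E_\nu-E_{\nu'}$ and the quasi-particle wave function
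$\phi_{\nu\nu'}(x)=\langle\nu'|\psi(x)|\nu\rangle$, where $x$ comprises position
and spin. Its overlap matrix element is that of Ref.~\cite{PU},
\begin{equation}
 W_{\nu\nu'}=\sum_n|\langle\nu|d_n^\dagger|\nu'\rangle|^2
 =\|\phi_{\nu\nu'}\|^2\le1 ,
\end{equation}
where $d_n^\dagger$ creates the eigenstate of $h$ with energy $\epsilon_n$. We
call the transition a \emph{CM line} if $k\ne k'$.

For the current we take the dot populations to be grand canonical,
$P_\nu\propto e^{-\beta(E_\nu-\mu N)}$, at the electrochemical potential $\mu$
of the right reservoir. This applies in linear response, and at finite bias
when the right barrier is much more transparent than the left one. With a bare
tunneling rate $\Gamma_0$ and the Fermi function $f$, detailed balance reduces
the sequential current \cite{Kinaret,PU} to
\begin{equation}
 I=e\Gamma_0\Big|\sum_{\nu\nu'}W_{\nu\nu'}(P_\nu+P_{\nu'})
 [f(\Delta E-\mu_l)-f(\Delta E-\mu)]\Big|
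 =I_0\sum_{\nu\nu'}q_{\nu\nu'}W_{\nu\nu'} .
 \label{current}
\end{equation}
Here $I_0=e\Gamma_0|e^{\beta(\mu_l-\mu)}-1|$ and
$q_{\nu\nu'}=P_\nu[1-f(\Delta E-\mu_l)]$.

Fix two parents, label $\phi_{\nu\nu'}$ by $k,k'$ alone, and write
$\phi=\phi_{00}$. For either polarization, the commutators $[\psi,A]=a\psi$ and
$[\psi,A^\dagger]=a^\dagger\psi$ give
\begin{align}
 a\,\phi_{kk'}&=\sqrt{Nk}\,\phi_{k-1,k'}-\sqrt{(N-1)(k'+1)}\,\phi_{k,k'+1},
 \nonumber\\
 a^\dagger\phi_{kk'}&=\sqrt{N(k+1)}\,\phi_{k+1,k'}-\sqrt{(N-1)k'}\,\phi_{k,k'-1}.
\end{align}
Thus $\phi$ generates all the replicas. In multi-index notation,
\begin{equation}
 \phi_{k0}=\frac{(a^\dagger)^k\phi}{\sqrt{N^{|k|}\,k!}},\qquad
 \phi_{0k'}=\frac{(-a)^{k'}\phi}{\sqrt{(N-1)^{|k'|}\,k'!}} .
 \label{tower}
\end{equation}
Let $w_m$ be the weight of $\phi$ in the oscillator shell
$\sum_\pm a_\pm^\dagger a_\pm=m$. Vandermonde's identity gives the total weight
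of the replicas with $K$ quanta, for electron addition ($+$) and removal ($-$):
\begin{equation}
 W_K^+=\sum_m\binom{m+K+1}{K}\frac{w_m}{N^K},\qquad
 W_K^-=\sum_m\binom{m}{K}\frac{w_m}{(N-1)^K}.
 \label{weights}
\end{equation}
Both reduce to the parent weight $W_0$ for $K=0$, and they sum to
\begin{equation}
 \Big(\frac{N-1}{N}\Big)^2\sum_KW_K^+=\sum_KW_K^-
 =\sum_mw_m\Big(\frac{N}{N-1}\Big)^m .
 \label{sumrule}
\end{equation}
The last factor is the recoil correction of the nuclear shell model
\cite{Dieperink}. What is new below is the control of the $w_m$ in the
interacting dot.

If the angular momenta of the parents differ by $\Delta L$, only
$m\ge|\Delta L|$ occurs. The ground-state transition from two to three
electrons in Ref.~\cite{PU} has $|\Delta L|=1$. Hence $W_1^+\ge W_0$, and the
replicas hold at least $1-(2/3)^3=19/27$ of the weight of the whole series.
Noninteracting electrons attain both bounds. The strong replicas of that
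transition are therefore enforced by the smallness of $N$.

Large dots behave differently. Their classical radius $R$ defines the parameter
\begin{equation}
 s=\frac{\kappa R^2}{2N}
 =\frac\kappa2\Big(\frac{3\pi\lambda}{4}\Big)^{2/3}N^{-1/3},\qquad
 R=\Big(\frac{3\pi\lambda N}{4}\Big)^{1/3},\qquad
 \kappa=\frac{2+\omega_c^2}{\sqrt{4+\omega_c^2}} .
\end{equation}
We shall prove three statements, all at fixed magnetic field.

(i) \emph{Let $p_K$ be the fraction of the total removal weight of an
$N$-electron ground state that leaves $K$ CM quanta behind. Let $N\to\infty$,
with $\lambda$ fixed or varying but bounded away from zero. Then}
\begin{equation}
 1-p_0=[1+o(1)]\,\frac32\int_0^1\sqrt{1-\xi}\,(1-e^{-s\xi})\,d\xi .
 \label{fraction}
\end{equation}
\emph{If $s$ has a finite limit, then with $s$ denoting that limit}
\begin{equation}
 p_K\to\frac32\int_0^1\sqrt{1-\xi}\;e^{-s\xi}\frac{(s\xi)^K}{K!}\,d\xi .
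 \label{law}
\end{equation}
In particular $1-p_0\simeq\frac25s$ at fixed $\lambda$, and $1-p_0\to1$ if and
only if $\lambda^2/N\to\infty$.

The other two statements resolve the spectrum in energy. In them $\lambda$ is
fixed and $\mu$ is large, so that the dot holds about
$\bar N=4\mu^{3/2}/(3\pi\lambda)$ electrons. We call a parent \emph{low-lying}
if $E_\nu-\mu N$ exceeds its minimum over all states by at most $\mu$. This
allows excitation energies of order $\bar N^{2/3}$. Constants $c,C>0$ depend
only on $\lambda$, $\omega_c$ and, for thermal states, $\beta$.

(ii) \emph{For a low-lying parent, let $W$ be the weight of all removal lines
with $\Delta E\ge\mu_l$, and $W^*$ that of the CM lines among them. For every
$\mu_l$,}
\begin{equation}
 W^*\le C\bar N^{-1/3}\,(W+\ln^4\bar N).
 \label{window}
\end{equation}
\emph{Moreover, for a low-lying $N$-electron parent and any $(N-1)$-electron
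parent, in addition as well as in removal,}
\begin{equation}
 \sum_{K\ge1}W_K^\pm\le C\bar N^{-1/3}\ln^4\bar N .
 \label{single}
\end{equation}

(iii) \emph{At fixed positive temperature and for a bias of either sign, the
part $I^*$ of the current (\ref{current}) carried by CM lines obeys}
\begin{equation}
 I^*\le C\bar N^{-1/3}\ln\bar N\,(I+I_0\ln^4\bar N).
 \label{cur}
\end{equation}

Letting $\mu_l\to-\infty$ and comparing with (i) shows that the power
$\bar N^{-1/3}$ in Eq.~(\ref{window}) cannot be improved.

The proofs start from the fact that a large dot is nearly electrostatic. We use
the standard arguments for this \cite{LSY}, keeping track of the errors. The
classical density
$\sigma({\bf r})=(3N/2\pi R^2)\sqrt{1-r^2/R^2}$, $r\le R$, satisfies
$\frac12r^2+v*\sigma\ge R^2$ everywhere, with equality on the disk. Its
confinement and Coulomb energies are $\frac15NR^2$ and $\frac25NR^2$.

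Put $b=R/\sqrt N$ and $v_b=\lambda(r^2+b^2)^{-1/2}\le v$. This potential has
the positive Fourier transform $2\pi\lambda e^{-bq}/q$, and
$\int(v-v_b)=2\pi\lambda b$. Let $D(\rho)=\frac12\int\rho\,(v_b*\rho)$ and
$\hat\rho=\sum_i\delta({\bf r}-{\bf r}_i)$. Completing the square gives
\begin{equation}
 H\ge\sum_ih_i+D(\hat\rho)-\frac{\lambda N}{2b}
 \ge\sum_it_i+D(\hat\rho-\sigma)+\tfrac35NR^2-2\sqrt NR^2 ,
 \label{lower}
\end{equation}
since $\lambda N/2b+2\pi\lambda b\,\sigma(0)N=(14/3\pi)\sqrt NR^2$.

For an upper bound we use Lieb's principle \cite{Lieb}: for a repulsive
interaction, the ground-state energy $E_0$ does not exceed the Hartree-Fock
functional of any one-body operator between $0$ and $1$ with trace $N$. Let
$\Pi$ project onto $t\le\pi\sigma(0)+\omega_c/2$. Its density $\sigma_*$ is
uniform and at least $\sigma(0)$. With
$g_{\bf y}({\bf r})=\pi^{-1/2}e^{-|{\bf r}-{\bf y}|^2/2}$, the operator
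$\int d^2y\,[\sigma({\bf y})/\sigma_*]\,g_{\bf y}\Pi g_{\bf y}$ is admissible
and has the density $\sigma*g_0^2$. The Gaussian adds $N/2$ to both the kinetic
and the confinement energy and lowers the direct Coulomb energy. The exchange
energy is negative. Hence
\begin{equation}
 E_0\le\tfrac35NR^2+N\Big(\frac{3N}{2R^2}+\frac{\omega_c}{2}+1\Big).
 \label{upper}
\end{equation}

We now prove (i). Let $\gamma$ be the one-body density matrix of the ground
state and $\rho$ its density. By Eqs.~(\ref{lower}) and (\ref{upper}) and the
convexity of $D$, both $\tr\gamma t$ and $D(\rho-\sigma)$ are $o(NR^2)$. It
follows that $D(\rho)=[\frac25+o(1)]NR^2$. The first inequality in
Eq.~(\ref{lower}) then gives $\int r^2\rho\le[\frac25+o(1)]NR^2$. After
rescaling lengths by $R$, the bound on $D(\rho-\sigma)$ makes the Fourier
transform of $(\rho-\sigma)/N$ vanish locally in $L^2$. Thus the distribution
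of $r^2/R^2$ converges, together with its mean, to that of a variable $\xi$
with density $\frac32\sqrt{1-\xi}$ on $[0,1]$ and mean $\frac25$.

To pass from positions to shells, consider the Husimi distribution
$\langle z|\gamma/N|z\rangle/\pi^2$, summed over spin, where $z=(z_+,z_-)$
labels the coherent states of $a_\pm$. In it, the position and each velocity
component have their quantum distributions convolved with a fixed Gaussian. The
quantity $|z|^2$ is a quadratic form in $({\bf r},\dot{\bf r})$. At
$\dot{\bf r}=0$ one has
$|z_\pm|^2=\Omega_\mp^2r^2/[2(\Omega_++\Omega_-)]$, so that
$|z|^2=\kappa r^2/2$. The mean square velocity is $o(R^2)$. Hence $|z|^2/Ns$
tends to $\xi$ in distribution and in mean value. The law of $|z|^2$ is also a
mixture, over the shell index $n$ in the state $\gamma/N$, of gamma
distributions with mean and variance $n+2$. Since $Ns\to\infty$, the ratio
$n/Ns$ has the same limit.

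A ground state is a parent. By Eq.~(\ref{tower}), the probability of removing
the electron from shell $n$ and leaving $K$ quanta is
\begin{equation}
 p(n,K)=\frac1N\sum_{\alpha'}\binom{n+K}{K}
 \frac{w_{n+K}(\alpha')}{(N-1)^K}.
\end{equation}
By completeness, its marginal in $n$ is the shell distribution just discussed.
At given $m=n+K$, the number $K$ is exactly binomial with success probability
$1/N$. The mean of $K$ is thus $1/(N-1)$ times that of $n$, and $m/Ns$ also
tends to $\xi$ in distribution and in mean value. The Poisson limit of the
binomial law gives Eq.~(\ref{law}). Finally, $1-p_0$ is the mean of
$1-(1-1/N)^m$. For bounded $s$, this expression divided by $s$ is a uniformly
Lipschitz function of $m/Ns$, which yields Eq.~(\ref{fraction}). For
$s\to\infty$ both sides of that equation tend to one, since $\xi>0$ almost
surely. This proves (i).

For (ii) and (iii), let $P_\nu$ be concentrated on one low-lying parent or be
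the Gibbs distribution, respectively. Brackets denote the corresponding
average, and
$\gamma=\sum_{\nu\nu'}P_\nu|\phi_{\nu\nu'}\rangle\langle\phi_{\nu\nu'}|$. At
fixed $\lambda$, Eqs.~(\ref{lower}) and (\ref{upper}) give
$E_0=\frac35NR^2+O(N^{4/3})$. In the thermal state of $N$ electrons the entropy
$S$ obeys $\langle H\rangle_N-S/\beta\le E_0$ and
\[
 S\le\langle H\rangle_N/N+\ln{\rm Tr}\,e^{-H/N}
 \le\langle H\rangle_N/N+CN\ln N ,
\]
where we used ${\rm Tr}\,e^{-H/N}\le(\tr e^{-h/N})^N$. Both the mean energy and
the free energy therefore equal $E_0+O(N\ln N)$.

The function $\frac35NR^2-\mu N$ is strictly convex, with its minimum at
$\bar N$. Consequently an electron number with $|N-\bar N|>\bar N/2$ does not
occur in a low-lying parent, and its Gibbs probability is at most
$\exp[-c\max(N,\bar N)^{5/3}]$. Using Eq.~(\ref{lower}) once more, we obtain in
both cases
\begin{equation}
 \tr\gamma(1+t)\le C\mu^2,\qquad \langle\hat NH\rangle\le C\mu^4 .
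 \label{apriori}
\end{equation}

These averages do not exclude that the few lines inside a bias window are built
from very high orbitals. By Eq.~(\ref{weights}) such lines would have strong
replicas. To exclude them, set $M=8\mu$ and $\chi=1-F(h/M)$. Here $F$ is a
fixed smooth function with $0\le F\le1$, equal to one on $[0,1]$ and to zero on
$[2,\infty)$. We claim that
\begin{equation}
 Z\equiv\tr\gamma\chi^2h\le C\mu\ln^4\mu .
 \label{tail}
\end{equation}
All the electrons in orbitals above $16\mu$ thus carry together, up to
logarithms, no more one-particle energy than a single electron at the Fermi
level. The proof has three steps.

The first step is an energy balance, in the spirit of the ionization-threshold
bound on atomic densities \cite{HO}. For a low-lying parent every removal line
has $\Delta E\le2\mu$. For the Gibbs state we use
\[
 \Delta E\le\mu+\tfrac12\epsilon_n
 +\beta^{-1}e^{\beta(\Delta E-\mu-\epsilon_n/2)},\qquad
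 P_\nu e^{\beta(\Delta E-\mu)}=P_{\nu'},\qquad
 \langle d_nd_n^\dagger\rangle\le1 .
\]
In either case
\[
 \langle d_n^\dagger[d_n,H]\rangle
 =\sum_{\nu\nu'}P_\nu|\langle\nu'|d_n|\nu\rangle|^2\Delta E
 \le(2\mu+\tfrac12\epsilon_n)\gamma_{nn}+\beta^{-1}e^{-\beta\epsilon_n/2},
\]
the last term being absent for a single parent. Multiply by
$\chi(\epsilon_n)^2$, which vanishes unless $2\mu<\epsilon_n/4$, and sum over
$n$. The left side becomes $Z+\langle\sum_{i\ne j}\chi_i^2v_{ij}\rangle$, so
that
\begin{equation}
 \tfrac14Z\le-{\rm Re}\,\Big\langle\sum_{i\ne j}\chi_i^2v_{ij}\Big\rangle+C .
 \label{balance}
\end{equation}

The second step removes the large Hartree part of the right side. We need the
diamagnetic inequality \cite{Simon}: the kernels of $e^{-\tau t}$ and
$e^{-\tau h}$ are bounded in modulus by
$(2\pi\tau)^{-1}e^{-|{\bf r}-{\bf r}'|^2/2\tau}$. It implies the form bound
$|{\bf r}-{\bf r}_0|^{-3/2}\le Ch$, uniformly in ${\bf r}_0$. Put
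\[
 \tilde v=\lambda\,[1/\max(r,\delta)-\delta]_+,\qquad\delta=\mu^{-8}.
\]
Then
$0\le v_{ij}-\tilde v_{ij}\le\lambda(\delta+\sqrt\delta\,r_{ij}^{-3/2})
\le C\sqrt\delta\,h_i$. Since $\chi$ commutes with $h$, the Schwarz inequality
shows that replacing $v$ by $\tilde v$ in Eq.~(\ref{balance}) costs at most
$C\sqrt\delta\langle\hat NH\rangle\le C$. Now write
$\chi^2\tilde v=\chi\tilde v\chi+\chi[\chi,\tilde v]$. The first term is
nonnegative and may be dropped.

The commutator is short-ranged because
\begin{equation}
 |F(h/M)({\bf r}+{\bf y},{\bf r})|\le G({\bf y})\equiv CM(1+\sqrt M\,y)^{-4}.
 \label{kernel}
\end{equation}
This follows by a standard device \cite{Hebisch}. With $\Theta=e^{-h/M}$ one
has $F(h/M)=\int d\tau\,\zeta(\tau)\,\Theta e^{i\tau\Theta}\Theta$ for a fixed,
rapidly decreasing function $\zeta$. By the Gaussian bound, $\Theta$ and its
repeated commutators with a component of $\sqrt M\,{\bf r}$ have operator norms
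at most $C$. The rows and columns of their kernels have $L^2$ norms at most
$C\sqrt M$. By Duhamel's formula the $l$-fold commutator of $e^{i\tau\Theta}$
has norm at most $C(1+|\tau|)^l$. The Leibniz rule then bounds the kernels of
$F(h/M)$ and of its fourfold commutators by $CM$, which is Eq.~(\ref{kernel}).

Write $\|X\|_P^2=\langle X^\dagger X\rangle$. For $u\ge0$, and $\eta=\psi$ or
$\eta=\chi\psi$, define the pair count
\[
 {\cal N}_\eta[u]=\int dx\,dx'\,u({\bf r}-{\bf r}')\,\|\psi(x')\eta(x)\|_P^2 .
\]
Let $u_{\bf y}({\bf r})=|\tilde v({\bf r}+{\bf y})-\tilde v({\bf r})|$. The
kernel of $[\chi,\tilde v(\cdot-{\bf r}')]$ at $({\bf r}+{\bf y},{\bf r})$ is at
most $G({\bf y})u_{\bf y}({\bf r}-{\bf r}')$ in modulus. The Schwarz inequality
therefore turns Eq.~(\ref{balance}) into
\begin{equation}
 \tfrac14Z\le C+\int d^2y\,G({\bf y})\,
 {\cal N}_{\chi\psi}[u_{\bf y}(\cdot-{\bf y})]^{1/2}\,
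 {\cal N}_\psi[u_{\bf y}]^{1/2}.
 \label{schwarz}
\end{equation}

The third step bounds the pair counts by the Pauli principle:
\begin{equation}
 {\cal N}_\psi[u]\le C\big(\|u\|_1\,\mu^2\ln\mu+\|u\|_\infty\mu^{-16}\big),
 \qquad
 {\cal N}_{\chi\psi}[u]\le C\big(\|u\|_1\,Z\ln\mu+\|u\|_\infty\mu^{-16}\big).
 \label{pairs}
\end{equation}
To prove this we use a dyadic (Littlewood-Paley) decomposition. For $\eta=\psi$
let $Q_j$ project onto $t\le e_j=2^j$. For $\eta=\chi\psi$ let it project onto
$h\le e_j=2^jM$. Here $0\le j\le J=\lceil20\log_2\mu\rceil$ and $Q_{-1}=0$. Put
$\eta_{\le j}=Q_j\eta$ and $\eta_j=\eta_{\le j}-\eta_{\le j-1}$, and likewise
for $\psi$.

A fermion annihilation operator has the norm of its orbital, and the
diamagnetic bound with $\tau=1/e_j$ gives $Q_j(x,x)\le Ce_j$. The operators
$\psi_{\le j}(x)$ and $\eta_{\le j}(x)$ thus have norms at most $C\sqrt{e_j}$.
Telescoping and anticommuting, we find
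\[
 \psi_{\le J}(x')\eta_{\le J}(x)=\sum_{j=0}^J
 \big[\psi_{\le j}(x')\eta_j(x)-\eta_{\le j-1}(x)\psi_j(x')\big].
\]
In the last term $\psi_j$ may be replaced by $\eta_j$. Indeed, for
$\eta=\chi\psi$ one has $\eta_{\le0}=0$, so this term occurs only for $j\ge2$,
where $\chi=1$. Integrating at fixed ${\bf r}-{\bf r}'$ and summing over spins
gives
\[
 \int d^2r\,\|\psi_{\le J}(x')\eta_{\le J}(x)\|_P^2
 \le CJ\sum_je_j\int dx\,\|\eta_j(x)\|_P^2 .
\]
The sum on the right is at most $2\tr\gamma(1+t)$ in the first case and $2Z$ in
the second. This yields the terms with $\|u\|_1$ in Eq.~(\ref{pairs}). The
remainder $\psi(x')\eta(x)-\psi_{\le J}(x')\eta_{\le J}(x)$ has at least one
electron above the cutoff. Its squared norm, integrated over $x$ and $x'$, is
at most $2^{1-J}\langle\hat NH\rangle\le C\mu^{-16}$. This yields the other
terms.

Now $\|u_{\bf y}\|_1\le y\|\nabla\tilde v\|_1\le Cy\ln\mu$ and
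$\|u_{\bf y}\|_\infty\le\lambda y\mu^{16}$, while
$\int yG\,d^2y\le C\mu^{-1/2}$. Equations~(\ref{schwarz}) and (\ref{pairs})
therefore give
\[
 Z\le C+C\mu^{1/2}\ln^2\!\mu\,\sqrt{Z+1}.
\]
Since $Z\le\langle H\rangle$ is finite, Eq.~(\ref{tail}) follows.

It remains to connect this bound with the CM lines. For either polarization,
$[\psi,A^\dagger A]=(a^\dagger\psi)A+A^\dagger(a\psi)$ gives
\[
 [Nk-(N-1)k']\,\phi_{kk'}=\sqrt{Nk}\,a^\dagger\phi_{k-1,k'}
 +\sqrt{(N-1)k'}\,a\,\phi_{k,k'-1}.
\]
Suppose that $k\ne k'$ and $k\le k_0\le(N-1)/2$. The bracket then has modulus
at least $(N-1)|k-k'|/2$, and $k,k'\le(k_0+1)|k-k'|$. Since $aa^\dagger\le Ch$,
\begin{equation}
 W_{kk'}\le\frac{C(k_0+1)}{N}
 \big(\|h^{1/2}\phi_{k-1,k'}\|^2+\|h^{1/2}\phi_{k,k'-1}\|^2\big),
 \label{step}
\end{equation}
where terms with a negative index are absent.

Take any weights $0\le q_{\nu\nu'}\le P_\nu$ that do not increase when a CM
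quantum is added to $\nu$ or to $\nu'$. The operator
$\gamma_q=\sum q_{\nu\nu'}|\phi_{\nu\nu'}\rangle\langle\phi_{\nu\nu'}|$
satisfies $0\le\gamma_q\le\gamma$. Because $h\le2M+\chi^2h$, we have
$\tr\gamma_qh\le2M\tr\gamma_q+Z$. Summing Eq.~(\ref{step}) over the CM lines
with $N\ge\bar N/2$ and $k_\pm\le k_0$, and using $\mu/\bar N=C\bar N^{-1/3}$,
we arrive at
\begin{equation}
 \sum_{\rm CM\ lines}q_{\nu\nu'}W_{\nu\nu'}
 \le C(k_0+1)\bar N^{-1/3}
 \Big(\sum_{\nu\nu'}q_{\nu\nu'}W_{\nu\nu'}+\ln^4\bar N\Big).
 \label{master}
\end{equation}

For a low-lying parent we take $k_0=0$. The choice
$q=P_\nu\theta(\Delta E-\mu_l)$ gives Eq.~(\ref{window}). Next let $q=P_\nu$ on
the states built from one parent $\alpha'$, and $q=0$ otherwise. Since
$W_0\le1$, the sum $\sum_{K\ge1}W_K^-$ on the right can be absorbed on the left
for large $\bar N$. This gives Eq.~(\ref{single}) for removal, and
Eq.~(\ref{sumrule}) transfers it to addition. Thus (ii) holds.

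For the current, the weights in Eq.~(\ref{current}) are proportional to
$e^{\beta\mu N}/(e^{\beta E_\nu}+e^{\beta(E_{\nu'}+\mu_l)})$, which decreases
with both energies. In each charge sector the numbers $k_\pm$ are geometrically
distributed, and $\sum_{\nu'}W_{\nu\nu'}=N$. With $k_0=C\ln\bar N$ and $C$
large enough, the lines omitted from Eq.~(\ref{master}) therefore weigh less
than $1/\bar N$. This proves (iii).

Injection at the edge does not restore the replicas. Let a lateral contact feed
the electron into a single wave packet $|z\rangle$, instead of coupling equally
to all orbitals. By Eq.~(\ref{tower}),
$\langle z|\phi_{k0}\rangle=\bar z^k\langle z|\phi\rangle/\sqrt{N^{|k|}k!}$.
For every pair of parents and every $N$, the $K$th replica then has exactly
$(|z|^2/N)^K/K!$ times the intensity of its parent line. This is a
Franck-Condon progression, as for a molecular vibration \cite{Koch}. For a
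packet at rest on the edge its Huang-Rhys factor is $|z|^2/N=s$. The dipole
moment grows with $R$, as anticipated in Ref.~\cite{PU}, but the mass of the CM
grows faster than $R^2$.

The parameter $s$ equals $\frac34\kappa$ times the ratio of the classical
charging energy $dR^2/dN$ to $\hbar\Omega_0$. For the GaAs parameters of
Ref.~\cite{PU} one has $\lambda\approx2.4$, and $s\approx1.6\,N^{-1/3}$ at zero
field. It is of order one for three electrons and decreases slowly, so replicas
should remain visible in dots of moderate size.

The results have definite limits. They assume a strictly parabolic potential,
and the constants $C$ have not been evaluated. We have not bounded from below
the total weight in a narrow window. If that weight is smaller than
$\ln^4\bar N$, Eq.~(\ref{window}) shows that the CM lines vanish in absolute
terms, but need not limit their share. At zero temperature, addition is
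controlled series by series through Eq.~(\ref{single}). Windows of both
polarities are covered at positive temperature by Eq.~(\ref{cur}). Populations
far from equilibrium are not treated.

In summary, the CM lines of a parabolic Coulomb dot are governed by a single
Franck-Condon parameter $s\propto\lambda^{2/3}N^{-1/3}$. Recoil forces strong
replicas in the three-electron dot. At fixed coupling they fade as $N$ grows:
their share of the removal spectrum is asymptotically $\frac25s$, and no bias
window in which the dot conducts appreciably is dominated by them. They
dominate the removal spectrum of a large dot only when $\lambda^2\gg N$.

\end{document}
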